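\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rep}{\mathfrak{X}_G}
\newcommand{\Bdp}{\mathbf{Bdp}_n}
\newcommand{\Mod}{R\textrm{-}\mathbf{Mod}}
\newcommand{\KMHS}{\mathrm{K}\mathbf{MHS}}
\newcommand{\KM}[1]{\mathrm{K}\mathcal{M}_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\title[A short construction of a lax monoidal TQFT]{A Short Construction of a Lax Monoidal\\ Topological Quantum Field Theory\\ for Representation Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
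\subjclass[2020]{Primary: 57R56. Secondary: 14C30, 14D21}
\keywords{TQFT, universal construction, $E$-polynomial, representation varieties}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gonz\'alez-Prieto, Logares and Mu\~noz that the Hodge classes of representation varieties are the values of a lax monoidal Topological Quantum Field Theory of pairs. It is a variant of the universal construction, and it covers every dimension, every complex algebraic group and every parabolic structure. It needs no mixed Hodge modules, fundamental groupoids, spans or base change. The explicit formula for surfaces is recovered separately, by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex algebraic group $G$. A compact connected manifold $W$ has a finitely presented fundamental group, so the homomorphisms $\pi_1(W)\to G$ form an algebraic variety $\Rep(W)$, the representation variety. For $G$ reductive, its quotient by conjugation is the character variety. When $W$ is a Riemann surface, non-abelian Hodge theory identifies this quotient with a moduli space of Higgs bundles (\cite{Hitchin}, \cite{Simpson}). The identification does not respect the algebraic structures, so invariants such as the Deligne-Hodge polynomial $e(\Rep(W))$ call for other methods.

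One method is arithmetic: Hausel and Rodr\'iguez-Villegas \cite{HRV} count points over finite fields. Another is geometric: Logares, Mu\~noz and Newstead \cite{LMN} stratify the representation variety. For $G=\mathrm{SL}(2,\CC)$, the latter led Mart\'inez and Mu\~noz \cite{MM} to a recursion on the genus. Gonz\'alez-Prieto, Logares and Mu\~noz then placed this recursion in the framework of Topological Quantum Field Theories (TQFTs). Their main result \cite[Theorems 1.1 and 4.6]{GLM} is the following. Here $\Bdp$ is the $2$-category of bordisms with marked points, $\Mod_t$ is that of modules with twists, and $[V]$ is the class of the compactly supported cohomology of a variety $V$.

\begin{thm}\label{thm:main}
Let $n\geq 1$ and let $R=\KMHS$ be the Grothendieck ring of mixed Hodge structures, with unit $\QQ_0$. There is a lax monoidal TQFT of pairs $\cZ:\Bdp\to\Mod_t$ satisfying
$$
\cZ(W,A)(\QQ_0)=[G]^{|A|-1}\,[\Rep(W)]
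$$
whenever $W$ is a closed connected orientable $n$-manifold and $A\subseteq W$ is finite and non-empty. Consequently, $e\left(\cZ(W,A)(\QQ_0)\right)=e(G)^{|A|-1}e(\Rep(W))$.
\end{thm}

The proof in \cite{GLM} is a push-pull construction. The Seifert-van Kampen theorem for groupoids gives a functor from bordisms to spans of varieties, and base change for Saito's mixed Hodge modules gives a functor from spans to modules. Gonz\'alez-Prieto \cite{GP-motivic} later replaced mixed Hodge modules by relative Grothendieck rings of varieties. That version, also presented by Hablicsek and Vogel \cite[Section 2]{HV}, is the most elementary proof that we know in the literature. It keeps both stages, as do the extensions to character stacks \cite{GHV} and to torus links \cite{AC}.

In this paper we show that Theorem \ref{thm:main} needs neither stage. To a boundary $X$ we assign the module spanned by the manifolds that bound it, where a closed component is traded for its prescribed value. Bordisms act by gluing, so functoriality is just associativity of gluing. The remaining requirement, on $2$-morphisms, is settled by a two-line lemma. After fixing notation in section \ref{sec:hodge}, we carry this out in section \ref{sec:lax}. In section \ref{sec:rep} we deduce Theorem \ref{thm:main} and its parabolic version.

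The idea of spanning a state space by bounding manifolds is not ours. It is the universal construction of Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}, whose lax monoidality is spelled out by Khovanov \cite[Section 1]{Khovanov}. Those authors divide by the kernel of a gluing pairing. We omit that step and only treat closed components as scalars, as Freedman et al.\ do in \cite{FKNSWW}. Our contribution is to observe that this device, together with Lemma \ref{lem:twist}, proves Theorem \ref{thm:main} in full. No result of these papers is assumed.

Theorem \ref{thm:main} does not prescribe the state spaces, and ours differ from those of \cite{GLM}. In section \ref{subsec:comparison} we show that our theory maps canonically to any other with the same closed values. Since these values are an input of our construction, evaluating them still requires geometry. The tool that \cite{GLM} extracts from its TQFT for this purpose is a formula for surfaces in terms of operators on mixed Hodge modules over $G$. In section \ref{sec:surfaces} we prove that formula directly, without any TQFT. The proof of Theorem \ref{thm:main} does not depend on these two complements.

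\section{Hodge theory}\label{sec:hodge}

We only need the notions occurring in the statement, for which we refer to \cite[Chapters 3 and 5]{PS}. The Grothendieck group $\KMHS$ of rational mixed Hodge structures is a commutative ring under tensor product, whose unit $\QQ_0$ is the trivial structure of weight $0$. Hodge numbers define a ring homomorphism
$$
e:\KMHS\to\ZZ[u^{\pm1},v^{\pm1}],\qquad e(H)=\sum_{p,q}\dim\left(\Gr_F^p\Gr^W_{p+q}H_\CC\right)u^pv^q .
$$
For a complex variety $V$, not necessarily irreducible, we put $[V]=\sum_k(-1)^k[H^k_c(V;\QQ)]$, using Deligne's mixed Hodge structures. The \emph{Deligne-Hodge polynomial} of $V$ is $e(V)=e([V])$.

\section{Lax Topological Quantum Field Theories}\label{sec:lax}

In this section $R$ is any commutative ring with unit. The definitions in sections \ref{subsec:bordisms} and \ref{subsec:twists} are those of \cite[Section 3]{GLM}.

\subsection{Bordisms of pairs}\label{subsec:bordisms}

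The $2$-category $\Bdp$ consists of the following data.
\begin{itemize}
\item An object is a closed oriented $(n-1)$-manifold $X$ with a finite subset that meets all its components.
\item A $1$-morphism $(X_1,A_1)\to(X_2,A_2)$ is an oriented bordism $W:X_1\to X_2$ with a finite subset $A$ such that $A\cap X_i=A_i$, up to diffeomorphisms of bordisms preserving the subset. Composition is gluing. To have identities, one admits $X$ itself as a bordism $X\to X$.
\item There is a $2$-cell $(W,A)\Rightarrow(W',A')$ when some diffeomorphism of bordisms $W\to W'$ carries $A$ into $A'$.
\end{itemize}
It is symmetric monoidal under disjoint union, with unit $\emptyset$. We often drop the marked points from the notation. We call a $1$-morphism $\emptyset\to X$ a \emph{filling} of $X$, and a filling of $\emptyset$ a \emph{closed bordism}.

\subsection{Modules with twists}\label{subsec:twists}

Let $f,g:N\to N'$ be $R$-linear maps. One calls $g$ an \emph{immediate twist} of $f$ if $f=f_2f_1$ and $g=f_2\psi f_1$ for some module $L$ and some linear maps $f_1:N\to L$, $\psi:L\to L$ and $f_2:L\to N'$. The $2$-category $\Mod_t$ is obtained from $\Mod$ by putting a $2$-cell $f\Rightarrow g$ exactly when a finite chain of immediate twists leads from $f$ to $g$.

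\begin{defn}
A \emph{lax monoidal TQFT of pairs} is a strict $2$-functor $\cZ:\Bdp\to\Mod_t$ with a map $\epsilon:R\to\cZ(\emptyset)$ and natural maps $\Delta:\cZ(X)\otimes_R\cZ(X')\to\cZ(X\sqcup X')$ that satisfy the usual associativity and unit axioms.
\end{defn}

\begin{lem}\label{lem:twist}
Any linear map $g:N\to N'$ is an immediate twist of any other $f:N\to N'$. Hence every lax monoidal functor from the underlying category of $\Bdp$ to $\Mod$ is a lax monoidal TQFT of pairs.
\end{lem}

\begin{proof}
Take $L=N'\oplus N'$ and $f_1=(f,g)$, let $f_2$ be the first projection and let $\psi$ exchange the summands. Thus any two parallel maps are joined by exactly one $2$-cell. The functor therefore extends uniquely to $2$-cells, and every equation between $2$-cells holds.
\end{proof}

\subsection{The TQFT generated by an invariant}\label{subsec:construction}

Let $\chi$ be any $R$-valued function on non-empty connected closed bordisms. Extend it to all closed bordisms by multiplying over components, so that $\chi(\emptyset)=1$ and $\chi(C\sqcup C')=\chi(C)\chi(C')$. We define $\cZ=\cZ_\chi$ as follows.

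\begin{itemize}
\item For an object $X$, the $R$-module $\cZ(X)$ has a generator $\gen{M}$ for each filling $M$ of $X$, and relations
\begin{equation}\label{eq:relation}
\gen{M\sqcup C}=\chi(C)\gen{M}\qquad\text{for all closed bordisms } C.
\end{equation}

\item For $W:X_1\to X_2$, we set $\cZ(W)\gen{M}=\gen{W\circ M}$. This respects \eqref{eq:relation} because $W\circ(M\sqcup C)=(W\circ M)\sqcup C$. As composition of bordisms is associative and unital, $\cZ$ is a functor.

\item We set $\epsilon(1)=\gen{\emptyset}$. By \eqref{eq:relation} we have $\gen{C}=\chi(C)\gen{\emptyset}$, so $\epsilon$ is onto. The rule $\gen{C}\mapsto\chi(C)$ respects \eqref{eq:relation}, since $\chi$ is multiplicative, and it is a left inverse of $\epsilon$. Hence $\epsilon$ identifies $R$ with $\cZ(\emptyset)$, and $\cZ(C)$ is multiplication by $\chi(C)$.

\item We set $\Delta(\gen{M}\otimes\gen{M'})=\gen{M\sqcup M'}$. This respects \eqref{eq:relation} in each variable, since adding $C$ to $M$ or to $M'$ adds $C$ to $M\sqcup M'$. It is natural because
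$$
(W\sqcup W')\circ(M\sqcup M')=(W\circ M)\sqcup(W'\circ M').
$$
\end{itemize}

It remains to check the associativity and unit axioms, and we also check symmetry. On generators they read
$$
(M\sqcup M')\sqcup M''=M\sqcup(M'\sqcup M''),\qquad \emptyset\sqcup M=M=M\sqcup\emptyset,\qquad M\sqcup M'=M'\sqcup M,
$$
under the canonical identifications of the boundaries. These hold for disjoint unions. In view of Lemma \ref{lem:twist}, we have obtained the following.

\begin{prop}\label{prop:free}
For every $\chi$, the functor $\cZ_\chi$ is a symmetric lax monoidal TQFT of pairs. Its unit map identifies $\cZ_\chi(\emptyset)$ with $R$, and $\cZ_\chi(C)(1)=\chi(C)$ for all closed bordisms $C$. \qed
\end{prop}

\section{TQFTs for representation varieties}\label{sec:rep}

From now on, $R=\KMHS$.

\subsection{The non-parabolic case}

A finite presentation of $\pi_1(W)$ with $r$ generators realises $\Rep(W)=\Hom(\pi_1(W),G)$ as a closed subvariety of $G^r$. The generators of one presentation are words in those of any other, and words define regular maps. Thus, up to isomorphism, this variety depends only on the abstract group $\pi_1(W)$.

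\begin{proof}[Proof of Theorem \ref{thm:main}]
For a connected closed bordism $(W,A)$, put
$$
\chi_G(W,A)=[G]^{|A|-1}[\Rep(W)]\quad\text{if }A\neq\emptyset,\qquad \chi_G(W,\emptyset)=1 .
$$
This is invariant under diffeomorphisms of pairs and independent of the orientation. By Proposition \ref{prop:free}, $\cZ=\cZ_{\chi_G}$ satisfies the first formula. The second one follows on applying the ring homomorphism $e$.
\end{proof}

\begin{rmk}
The theorem remains true if only scalar twists $\psi$ are allowed. To see this, add to \eqref{eq:relation} the relations $\gen{M,B\cup\{x\}}=[G]\gen{M,B}$, where $x\notin B$ is an interior point of a component of $M$ that meets $B$. They are stable under gluing and disjoint union, and $\chi_G$ satisfies them, so section \ref{subsec:construction} applies unchanged.

Given a $2$-cell $(W,A)\Rightarrow(W',A')$, we may assume that $W=W'$ and $A\subseteq A'$. The new points are interior, and the components of $W$ that miss $A$ are closed. Hence $\cZ(W,A')=c\,\cZ(W,A)$. The scalar $c$ has a factor $[G]$ for each new point on a component meeting $A$, and a factor $\chi_G(C,A'\cap C)$ for each component $C$ missing $A$.
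\end{rmk}

\subsection{The parabolic case}

Let $\Lambda$ be a set of conjugation-invariant subvarieties of $G$. A \emph{parabolic structure} $Q$ on $W$ is a finite family of disjoint closed connected submanifolds $S_j$ of codimension $2$ in the interior of $W$, with labels $\lambda_j\in\Lambda$. The variety $\Rep(W,Q)$ consists of the representations of $\pi_1(W-\bigcup_jS_j)$ that send the meridian of each $S_j$ into $\lambda_j$. To give the meridians a direction we take the $S_j$ co-oriented, and on a surface we use its orientation.

The $2$-category $\Bdp(\Lambda)$ is defined like $\Bdp$, except that bordisms carry a parabolic structure disjoint from the marked points, which diffeomorphisms must preserve. The identities used in section \ref{subsec:construction} hold equally for these bordisms. Taking for $\chi$ the right-hand side below, and the value $1$ if $A=\emptyset$, we obtain the parabolic version of the theorem \cite[Section 4.4]{GLM}.

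\begin{thm}
There is a lax monoidal TQFT $\cZ:\Bdp(\Lambda)\to\Mod_t$ satisfying
$$
\cZ(W,A,Q)(\QQ_0)=[G]^{|A|-1}\,[\Rep(W,Q)]
$$
for all connected closed bordisms $(W,A,Q)$ with $A\neq\emptyset$. \qed
\end{thm}

\subsection{Comparison with the push-pull construction}\label{subsec:comparison}

The argument of the Yoneda lemma shows that $\cZ_\chi$ is initial among the theories with closed values $\chi$.

\begin{prop}\label{prop:initial}
Let $(\cZ',\epsilon',\Delta')$ be a lax monoidal TQFT of pairs and put $\omega=\epsilon'(1)$. Suppose that $\cZ'(C)\omega=\chi(C)\omega$ for all closed bordisms $C$. Then there is a unique monoidal natural transformation $\Phi:\cZ_\chi\Rightarrow\cZ'$.
\end{prop}

\begin{proof}
Since $\gen{M}=\cZ_\chi(M)\epsilon(1)$, we must take $\Phi\gen{M}=\cZ'(M)\omega$. This respects \eqref{eq:relation} because $M\sqcup C=M\circ C$. It preserves the units, and it is natural because $\cZ'$ is a functor. Finally, naturality of $\Delta'$ and the unit axiom give $\Delta'(\cZ'(M)\omega\otimes\cZ'(M')\omega)=\cZ'(M\sqcup M')\omega$.
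\end{proof}

In particular, $\cZ_{\chi_G}$ maps to the theory of \cite{GLM}. When a closed manifold is evaluated there by cutting it into successive bordisms, every intermediate vector lies in the image of $\Phi$.

\section{Computations for surfaces}\label{sec:surfaces}

\subsection{The explicit formula}

The formula of \cite[Theorem 4.13]{GLM} is stated in terms of the Grothendieck groups $\KM{V}$ of mixed Hodge modules on varieties $V$. We use the following facts (see \cite[Sections 4.3 and 4.4]{Saito} and \cite[Chapter 14]{PS}).
\begin{itemize}
\item A regular map $f$ induces homomorphisms $f_!$ and $f^*$, compatibly with composition.
\item If $f',p'$ are the base changes of $f,p$ in a cartesian square, then $p^*f_!=f'_!\,p'^*$.
\item Mixed Hodge modules on a point are graded-polarizable mixed Hodge structures. If $c$ is the map from $V$ to a point and $\QQ_V=c^*\QQ_0$, then $c_!\QQ_V$ has class $[V]$ in $R$.
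\end{itemize}
For $f:Y\to V$, write $[Y,f]=f_!\QQ_Y\in\KM{V}$. By the first two facts, this class depends only on $Y$ up to isomorphism over $V$, pullbacks act on it by fibre product, and pushforwards act by composition.

Let $G$ act on itself by conjugation. Given a $G$-variety $E$ and an equivariant map $w:E\to G$, define $T_w=q_!\,p^*:\KM{G}\to\KM{G}$, where
$$
p,q:G\times E\times G\to G,\qquad p(x,z,h)=x,\qquad q(x,z,h)=h\,x\,w(z)\,h^{-1}.
$$
We write $T$ for $T_w$ when $w:G^2\to G$ is the commutator, and $T_\lambda$ when $w$ is the inclusion of $\lambda\in\Lambda$. These are the operators $\mathfrak{Z}(L)$ and $\mathfrak{Z}(L_\lambda)$ of \cite{GLM}. The operators attached there to the two discs are $i_!$ and $i^*$, for $i:\{1\}\hookrightarrow G$.

\begin{thm}
Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $Q$ consist of $s\geq0$ points labelled $\lambda_1,\ldots,\lambda_s$. Then, in $R$,
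$$
i^*\,T_{\lambda_s}\cdots T_{\lambda_1}\,T^g\,i_!\QQ_0=[G]^{g+s}\,[\Rep(\Sigma_g,Q)] .
$$
Hence $e(\Rep(\Sigma_g,Q))$ is obtained by applying $e$ to the left-hand side and dividing by $e(G)^{g+s}$.
\end{thm}

\begin{proof}
Let $f:Y\to G$ be equivariant. Then $T_w[Y,f]$ is the class of $Y\times E\times G$ with the map
$$
(y,z,h)\mapsto h\,f(y)\,w(z)\,h^{-1}=f(hy)\,w(hz).
$$
The automorphism $(y,z,h)\mapsto(hy,hz,h)$ therefore gives
$$
T_w[Y,f]=\left[\,Y\times E\times G,\ (y,z,h)\mapsto f(y)\,w(z)\,\right].
$$
The new map is again equivariant, if we let $G$ act trivially on the last factor, so we may iterate. Starting from $i_!\QQ_0=[\{1\},i]$, we reach the class of
$$
G^{2g}\times\lambda_1\times\cdots\times\lambda_s\times G^{g+s}\to G,\qquad (a,b,c,h)\mapsto\prod_{k=1}^g[a_k,b_k]\prod_{j=1}^sc_j .
$$
Applying $i^*$ gives the class of the fibre over $1$. By the standard presentation of the fundamental group of a punctured surface, this fibre is $\Rep(\Sigma_g,Q)\times G^{g+s}$. We conclude by the K\"unneth formula $[V\times V']=[V][V']$.
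\end{proof}

In other words, on equivariant classes $T_w$ is $[G]$ times convolution with $[E,w]$. The description of the genus recursion by convolution powers of the commutator map is well known; see for instance \cite{Vogel}.

\subsection{Concluding remarks}

Proposition \ref{prop:free} places no condition on the invariant. Taking for $R$ the Grothendieck ring of varieties, it gives a lax monoidal TQFT for the virtual classes of representation varieties, as in \cite{GP-motivic}. It applies equally to mixed Hodge polynomials. It also applies to character varieties, for which the push-pull method of \cite[Section 3.3.1]{GP-thesis} preserves composition only in a lax sense.

Thus the existence of a lax monoidal TQFT is a formal matter. The geometry of $G$ is found in the linear relations among the vectors $\Phi\gen{M}$ of a push-pull theory. The conjecture of \cite{GLM} that the classes $T^gi_!\QQ_0$ span a finitely generated module is a statement about these relations, and our argument does not address it.

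\begin{thebibliography}{99}

\bibitem{AC}
E.~Aycart-Maldonado and A.~Calleja.
\newblock A Topological Quantum Field Theory for representation varieties of torus links.
\newblock {\em Preprint arXiv:2610.23644}, 2026.

\bibitem{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel.
\newblock Topological quantum field theories derived from the Kauffman bracket.
\newblock {\em Topology}, 34(4):883--927, 1995.

\bibitem{FKNSWW}
M.~Freedman, A.~Kitaev, C.~Nayak, J.~Slingerland, K.~Walker, and Z.~Wang.
\newblock Universal manifold pairings and positivity.
\newblock {\em Geom. Topol.}, 9:2303--2317, 2005.

\bibitem{GP-motivic}
\'A.~Gonz\'alez-Prieto.
\newblock Motivic theory of representation varieties via Topological Quantum Field Theories.
\newblock {\em Preprint arXiv:1810.09714}, 2018.

\bibitem{GP-thesis}
\'A.~Gonz\'alez-Prieto.
\newblock Topological Quantum Field Theories for character varieties.
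\newblock {\em PhD Thesis, Universidad Complutense de Madrid}, 2018. arXiv:1812.11575.

\bibitem{GHV}
\'A.~Gonz\'alez-Prieto, M.~Hablicsek, and J.~Vogel.
\newblock Virtual classes of character stacks.
\newblock {\em J. Geom. Phys.}, 211:105450, 2025.

\bibitem{GLM}
\'A.~Gonz\'alez-Prieto, M.~Logares, and V.~Mu\~noz.
\newblock A lax monoidal Topological Quantum Field Theory for representation varieties.
\newblock {\em arXiv:1709.05724}, 2017.

\bibitem{HV}
M.~Hablicsek and J.~Vogel.
\newblock Virtual classes of representation varieties of upper triangular matrices via topological quantum field theories.
\newblock {\em SIGMA}, 18:095, 2022.

\bibitem{HRV}
T.~Hausel and F.~Rodr\'iguez-Villegas.
\newblock Mixed Hodge polynomials of character varieties.
\newblock {\em Invent. Math.}, 174(3):555--624, 2008.

\bibitem{Hitchin}
N.~J. Hitchin.
\newblock The self-duality equations on a Riemann surface.
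\newblock {\em Proc. London Math. Soc. (3)}, 55(1):59--126, 1987.

\bibitem{Khovanov}
M.~Khovanov.
\newblock Universal construction of topological theories in two dimensions.
\newblock {\em Preprint arXiv:2007.03361}, 2020.

\bibitem{LMN}
M.~Logares, V.~Mu\~noz, and P.~E. Newstead.
\newblock Hodge polynomials of $\mathrm{SL}(2,\CC)$-character varieties for curves of small genus.
\newblock {\em Rev. Mat. Complut.}, 26(2):635--703, 2013.

\bibitem{MM}
J.~Mart\'inez and V.~Mu\~noz.
\newblock E-polynomials of the $\mathrm{SL}(2,\CC)$-character varieties of surface groups.
\newblock {\em Int. Math. Res. Not. IMRN}, (3):926--961, 2016.

\bibitem{PS}
C.~A.~M. Peters and J.~H.~M. Steenbrink.
\newblock {\em Mixed Hodge structures}.
\newblock Springer-Verlag, Berlin, 2008.

\bibitem{Saito}
M.~Saito.
\newblock Mixed Hodge modules.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 26(2):221--333, 1990.

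\bibitem{Simpson}
C.~T. Simpson.
\newblock Higgs bundles and local systems.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (75):5--95, 1992.

\bibitem{Vogel}
J.~Vogel.
\newblock Cohomology of character stacks via TQFTs.
\newblock {\em Preprint arXiv:2406.19857}, 2024.

\end{thebibliography}

\end{document}
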